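\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\lset}{L(\Gamma)}
\newcommand{\mups}{\mu_\delta}
\newcommand{\rk}{\mathbf{k}}
\newcommand{\kmax}{\mathbf{k}_{\max}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title{A short proof of local horoball counting \\ for Kleinian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The cusps of a geometrically finite Kleinian group give rise to an invariant family of disjoint horoballs. Fraser and Stuart showed that, when $r \lesssim R^2$, the number of horoballs of size about $r$ based in a ball $B(z,R)$ centred on the limit set is comparable to $r^{-\delta}\mups(B(z,R))$, where $\delta$ is the Poincar\'e exponent and $\mups$ is the Patterson--Sullivan measure. We give a short proof of this theorem. It rests on one comparison between two concentric balls at each parabolic point: the smaller balls come from a Dirichlet cover of the limit set, and the larger ones are pairwise disjoint.

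The same argument also finds, for every ball, the scale at which the counting formula stops. Up to an explicit threshold the formula holds, and above it there is at most one horoball to count. As an application we recover the estimate of Fraser and Stuart for horoballs of intermediate size, which previously needed a separate proof.
\end{abstract}

\section{Introduction}

\subsection{Kleinian groups and their horoballs}\label{setting}

We work in the unit ball $\mathbb{D}^{d+1} \subseteq \mathbb{R}^{d+1}$, with boundary $\mathbb{S}^d$ and hyperbolic metric $2|dy|/(1-|y|^2)$. Fix a non-elementary geometrically finite Kleinian group $\Gamma$ which has parabolic elements. Its limit set is denoted by $\lset$, its Poincar\'e exponent by $\delta$, and its set of parabolic fixed points by $P$.

Fix also a standard set of horoballs $\{H_p\}_{p \in P}$, see \cite{SV}. Thus $H_p \subseteq \mathbb{D}^{d+1}$ is an open Euclidean ball tangent to $\mathbb{S}^d$ at $p$, and these balls are pairwise disjoint, are permuted by $\Gamma$, and miss the origin $\mathbf{0}$. The last property means that their Euclidean diameters satisfy $|H_p| \leq 1$. If $\mathcal{C}$ is the hyperbolic convex hull of $\lset$, then geometric finiteness says that
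\begin{equation}\label{compact}
\Big(\mathcal{C} \setminus \bigcup_{p \in P} H_p\Big) \Big/ \Gamma \quad \text{is compact,}
\end{equation}
see \cite{Bowditch}. Horoballs are sublevel sets of Busemann functions:
\begin{equation}\label{busemann}
H_p = \left\{ y \mid b_p(y) < \log \frac{|H_p|}{2-|H_p|} \right\}, \qquad \text{where } \ b_p(y) = \log \frac{|y-p|^2}{1-|y|^2}.
\end{equation}
Up to an additive constant, $b_p$ is the signed hyperbolic distance to $\partial H_p$. In particular, it is $1$-Lipschitz for the hyperbolic metric.

\subsection{Notation}

The ball $B(z,R)$ is Euclidean and closed. By $A \lesssim B$, or $B \gtrsim A$, we mean that $A$ is at most a constant multiple of $B$, and $A \approx B$ means $A \lesssim B \lesssim A$. Such constants depend only on $\Gamma$ and its horoballs, unless a subscript records a further dependence. The quantity to be estimated is
\[
N_\tau(z,R,r) = \#\left\{ p \in P \cap B(z,R) \mid \tau r \leq |H_p| < r \right\}, \qquad \tau \in (0,1).
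\]

\subsection{Counting horoballs globally and locally}

Stratmann and Velani \cite[Theorem 3]{SV} showed that the total number of horoballs of size about $r$ is comparable to $r^{-\delta}$. Lower bounds for the number based in a given ball, valid once $r$ is small enough in terms of that ball, are used in metric Diophantine approximation, see \cite{BDV}. Fraser and Stuart \cite[Theorem 2.1]{FS} found a range of scales which works for all balls at once.

\begin{thm}[Fraser--Stuart]\label{FSthm}
If $\tau \in (0,1)$ is small enough, then there is $C \in (0,1)$ such that
\[
N_\tau(z,R,\tau^k) \approx_\tau \tau^{-k\delta} \mups(B(z,R))
\]
whenever $z \in \lset$, $R>0$ is small enough, and $k \in \mathbb{N}$ satisfies $\tau^k < CR^2$.
\end{thm}

Our aim is to simplify the proof. The argument in \cite[Section 3.1]{FS}, which is the only earlier one we know, starts from a Dirichlet-type cover of $\lset$ of bounded multiplicity and has three stages. First, the horoballs of diameter at least $R$ are set aside. Their number is bounded by a packing argument, and their contribution is controlled by the theorem of Fraser \cite{Fraser} that $\mups$ has positive lower dimension. Second, a two-sided estimate is proved for a sum over the other horoballs in the cover, weighted according to size and rank. Third, following \cite{SV}, this estimate is taken at two scales, one sum is subtracted from the other, and the weights are removed. We keep the cover, whose existence we prove in a few lines, and replace the three stages by the single inequality \eqref{key} below.

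\subsection{The Patterson--Sullivan measure of a ball}

The Patterson--Sullivan measure $\mups$ is the $\delta$-conformal probability measure supported on $\lset$. We quote two classical facts, both of which are also used in \cite{FS}. For $p \in P$, let $\rk(p) \in \{1,\dots,d\}$ be the rank of $p$, so that the stabiliser of $p$ is virtually $\mathbb{Z}^{\rk(p)}$, and let $\kmax$ be the largest rank. The first fact is the inequality
\[
\delta > \kmax/2,
\]
which goes back to Beardon \cite{Beardon}. The second is the global measure formula \cite[Theorem 2]{SV}, see also \cite{Sullivan}. For $z \in \lset$ and $T>0$, let $z_T$ be the point at hyperbolic distance $T$ from $\mathbf{0}$ on the ray $[\mathbf{0},z)$. If $z_T \in H_p$, put $\rk(z,T) = \rk(p)$ and let $\rho(z,T)$ be the hyperbolic distance from $z_T$ to $\partial H_p$. If $z_T$ is in none of the horoballs, set both equal to $0$. Then
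\begin{equation}\label{gmf}
\mups(B(z,e^{-T})) \approx \exp\big(-T\delta - \rho(z,T)(\delta - \rk(z,T))\big).
\end{equation}

The main proof needs only two familiar consequences of \eqref{gmf}. The exponent on the right is Lipschitz in $T$, uniformly in $z$, because $\rho(z,\cdot)$ is $1$-Lipschitz and $\rk(z,\cdot)$ changes only where $\rho(z,\cdot)$ vanishes. Hence $\mups$ is doubling:
\begin{equation}\label{doubling}
\mups(B(z,2R)) \lesssim \mups(B(z,R)) \qquad (z \in \lset, \ R>0).
\end{equation}
Next, the ray towards $p \in P$ enters $H_p$ at a time $T_p$ with $|H_p|/2 \leq e^{-T_p} \leq |H_p|$, and from then on $\rho(p,T) = T - T_p$. Hence, using \eqref{doubling} for radii between $e^{-T_p}$ and $|H_p|$,
\begin{equation}\label{cusp}
\mups(B(p,u)) \approx |H_p|^\delta \left( \frac{u}{|H_p|} \right)^{2\delta - \rk(p)} \qquad (p \in P, \ 0<u \leq |H_p|).
\end{equation}
This is a form of \cite[Corollary 3.5]{SV}.

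\section{Results and applications}

We first state the counting theorems and describe the idea behind them. We then apply them to horoballs whose size lies between $R^2$ and $R$.

\subsection{Main results: local horoball counting}

The first result contains Theorem \ref{FSthm}: take $r = \tau^k$ and any $C \in (0,1)$.

\begin{thm}\label{main}
There exists $\tau_0 \in (0,1)$ such that, for all $\tau \in (0,\tau_0]$, $z \in \lset$, $R \in (0,1)$ and $0 < r \leq R^2$,
\begin{equation}\label{count}
N_\tau(z,R,r) \approx_\tau r^{-\delta} \mups(B(z,R)).
\end{equation}
\end{thm}

The proof is in Section \ref{proofmain}. The upper bound is the usual packing argument, as in \cite[Section 3.2]{FS}. For the lower bound, we cover $\lset$ by balls of radius about $\sqrt{\tau r |H_p|}$ centred at the points $p$ with $|H_p| \geq \tau r$. The unwanted balls are those with $|H_p| \geq r$. These remain \emph{disjoint after being enlarged by a factor of about $\tau^{-1/2}$}, so together they carry only a small proportion of the measure. There is no need to know how many of them there are, or how their sizes compare with $R$.

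Both parts of this plan have precedents. Applying Dirichlet's theorem and discarding the small denominators is the classical way to show that the rationals are locally ubiquitous, see \cite{BDV}. Comparing the deep part of each horoball with the whole, and then summing by disjointness, is familiar from non-divergence results for horospheres, such as that of Schapira \cite{Schapira}.

The assumption $r \leq R^2$ enters in only one line of the proof. Weakening it there gives a dichotomy which covers all scales.

\begin{thm}\label{dichotomy}
Let $\tau \in (0,\tau_0]$, $z \in \lset$ and $r,R \in (0,1)$. If
\begin{equation}\label{condition}
\sqrt{r|H_p|} \leq |z-p| + R \qquad \text{for all } p \in P,
\end{equation}
then \eqref{count} holds. Otherwise, at most one $p \in P \cap B(z,R)$ has $|H_p| \geq r$.
\end{thm}

This is proved in Section \ref{proofdichotomy}. The threshold for the ball $B(z,R)$ is therefore
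\[
r = \inf_{p \in P} \frac{(|z-p|+R)^2}{|H_p|},
\]
which is never less than $R^2$. The second alternative is essentially \cite[Theorem 2.4]{FS}. What Theorem \ref{dichotomy} adds is that the obstruction found there is the only one.

\subsection{Application: horoballs of intermediate size}

For $R^2<r<R$, Fraser and Stuart \cite[Theorem 2.3]{FS} bound $N_\tau(z,R,r)$ from below when $z$ is at a suitable distance from a parabolic point. They locate many horoballs in a larger ball by the pigeonhole principle, and then transport them into $B(z,R)$ with parabolic elements. Their lower bound is the last expression in the next corollary.

\begin{cor}\label{intermediate}
Let $\tau \in (0,\tau_0]$, $z \in \lset$ and $R^2<r<R<1$. If some $p_0 \in P$ satisfies $\sqrt{r} \leq |z-p_0| \leq \frac12 \sqrt{R|H_{p_0}|}$, then
\[
N_\tau(z,R,r) \approx_\tau r^{-\delta} \mups(B(z,R)) \approx r^{-\delta} \mups(B(z,\sqrt{r})) \left( \frac{R}{\sqrt{r}} \right)^{\rk(p_0)}.
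\]
\end{cor}

\begin{proof}
Write $\ell = |z-p_0|$ and $h = |H_{p_0}|$, so that $r \leq \ell^2 \leq Rh/4$. The inequality in \eqref{condition} holds for $p_0$, since $\sqrt{rh} \leq \ell$. For $p \neq p_0$, Lemma \ref{separation} below gives
\[
\sqrt{r|H_p|} \leq \sqrt{r/h}\, |p-p_0| \leq \sqrt{R}\,(|z-p|+\ell) \leq |z-p|+R.
\]
The first estimate now follows from Theorem \ref{dichotomy}.

For the second, let $u = e^{-T} \in [R,\sqrt{r}]$. Then $z_T = \frac{1-u}{1+u}z$ and $u \leq \ell \leq 1/2$, so
\[
\exp b_{p_0}(z_T) = u + \frac{(1-u^2)\ell^2}{4u} \in \left[ \frac{\ell^2}{4u}, \frac{5\ell^2}{4u} \right].
\]
Since $5\ell^2/(4u) < h/2$, it follows from \eqref{busemann} that $z_T \in H_{p_0}$ and $e^{-\rho(z,T)} \approx \ell^2/(uh)$. By \eqref{gmf},
\[
\mups(B(z,u)) \approx u^{\rk(p_0)} (\ell^2/h)^{\delta - \rk(p_0)},
\]
and it remains to compare $u=R$ with $u = \sqrt{r}$.
\end{proof}

\section{Remaining proofs}

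\subsection{Proof of Theorem \ref{main}}\label{proofmain}

We use two known geometric lemmas. The first is the standard separation of parabolic points, see for example \cite[Lemma 1]{BGSV}. The second is the covering part of the Dirichlet-type theorem of Patterson \cite{Patterson} and Stratmann and Velani \cite[Theorem 1]{SV}. Bray and Tiozzo \cite{BT} give the corresponding covering and disjointness statements in hyperbolic metric spaces. We include both proofs.

\begin{lem}\label{separation}
Distinct points $p,q \in P$ satisfy $|p-q|^2 \geq |H_p||H_q|$.
\end{lem}

\begin{proof}
Let $a$ and $b$ be the radii of $H_p$ and $H_q$, so that their centres are $(1-a)p$ and $(1-b)q$. By disjointness,
\[
(a+b)^2 \leq |(1-a)p-(1-b)q|^2 = (a-b)^2 + (1-a)(1-b)|p-q|^2,
\]
and so $4ab \leq |p-q|^2$.
\end{proof}

\begin{lem}\label{dirichlet}
There exists $\kappa \geq 1$ such that, for each $s \in (0,1/\kappa]$, the balls $B\big(p,\kappa\sqrt{s|H_p|}\big)$ with $|H_p| \geq s$ cover $\lset$.
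\end{lem}

\begin{proof}
By \eqref{compact}, the hyperbolic distance to $\bigcup_p H_p$ is bounded on $\mathcal{C}$. Fix $o \in \mathcal{C}$. For $x \in \lset$, the ray $[\mathbf{0},x)$ stays uniformly close to the ray $[o,x) \subseteq \mathcal{C}$. So there is $D>0$, independent of $x$, such that every $y \in [\mathbf{0},x)$ is within hyperbolic distance $D$ of some $H_p$. For this $p$ we have $b_p(y) \leq D + \log|H_p|$ by \eqref{busemann}, and therefore
\[
|y-p|^2 \leq K |H_p| (1-|y|), \qquad \text{where } K = 2e^D.
\]
Put $\kappa = 2K$ and take $y = (1-Ks)x$. Then
\[
Ks = 1-|y| \leq |y-p| \leq K\sqrt{s|H_p|}.
\]
Thus $|H_p| \geq s$ and $|x-p| \leq Ks + |y-p| \leq \kappa\sqrt{s|H_p|}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\tau \leq (4\kappa)^{-2}$ and write $N = N_\tau(z,R,r)$. Attach to each $p \in P$ the concentric balls
\[
V_p = B\Big(p, \kappa\sqrt{\tau r|H_p|}\Big) \ \subseteq \ U_p = B\Big(p, \tfrac14\sqrt{r|H_p|}\Big).
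\]
Since $r \leq R^2$, the radius of $U_p$ is at most $R/4$, and so
\begin{equation}\label{local}
U_p \cap B(z,R/2) \neq \emptyset \quad \Longrightarrow \quad p \in B(z,R) \quad \Longrightarrow \quad U_p \subseteq B(z,2R).
\end{equation}

\emph{Upper bound.} For the $N$ points $p$ being counted, the balls $B(p,\tau r/4) \subseteq U_p$ are disjoint by Lemma \ref{separation}, lie in $B(z,2R)$ by \eqref{local}, and have measure $\gtrsim_\tau r^\delta$ by \eqref{cusp}. Hence $N r^\delta \lesssim_\tau \mups(B(z,2R)) \lesssim \mups(B(z,R))$.

\emph{Lower bound.} From here on, no implicit constant depends on $\tau$. If $\tau r \leq |H_p| < r$, then $V_p \subseteq B(p,\kappa|H_p|)$, so $\mups(V_p) \lesssim r^\delta$ by \eqref{doubling} and \eqref{cusp}. If $|H_p| \geq r$, then \eqref{cusp} applies to both $V_p$ and $U_p$, and gives
\[
\mups(V_p) \lesssim \tau^{\delta - \kmax/2} \mups(U_p).
\]
Moreover, the balls $U_p$ with $|H_p| \geq r$ are pairwise disjoint, since by Lemma \ref{separation} any two of them, $U_p$ and $U_q$, have radii at most $|p-q|/4$.

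By Lemma \ref{dirichlet} with $s = \tau r$, the balls $V_p$ with $|H_p| \geq \tau r$ cover $\lset$. Using both implications in \eqref{local}, we obtain
\begin{equation}\label{key}
\mups(B(z,R/2)) \ \leq \sum_{\substack{p \in P \cap B(z,R): \\ |H_p| \geq \tau r}} \mups(V_p) \ \lesssim \ N r^\delta + \tau^{\delta - \kmax/2} \mups(B(z,2R)).
\end{equation}
By \eqref{doubling}, the measures of $B(z,R/2)$ and $B(z,2R)$ are both comparable to that of $B(z,R)$. Since $\delta > \kmax/2$, there is $\tau_0 \in (0,(4\kappa)^{-2}]$, independent of $z$, $R$ and $r$, such that for $\tau \leq \tau_0$ the last term can be absorbed into the left-hand side. This leaves $\mups(B(z,R)) \lesssim N r^\delta$.
\end{proof}

\subsection{Proof of Theorem \ref{dichotomy}}\label{proofdichotomy}

For $r \in (0,1)$, the preceding proof used $r \leq R^2$ only to obtain \eqref{local}. Under \eqref{condition}, the radius of $U_p$ is at most $(|z-p|+R)/4$. If $U_p$ meets $B(z,R/2)$, then
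\[
|z-p| \leq R/2 + (|z-p|+R)/4,
\]
that is, $|z-p| \leq R$. If $|z-p| \leq R$, then $U_p$ has radius at most $R/2$ and lies in $B(z,2R)$. So \eqref{local} holds, and \eqref{count} follows with the same $\tau_0$ and the same constants.

If instead \eqref{condition} fails at $p_0$, then by Lemma \ref{separation} every $p \in P \cap B(z,R)$ other than $p_0$ satisfies
\[
|H_p||H_{p_0}| \leq |p-p_0|^2 \leq (|z-p_0|+R)^2 < r|H_{p_0}|,
\]
and hence $|H_p|<r$. \qed

\end{document}
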